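\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Almost minimal orthogonal projections\\ in overspaces of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(\Pi_n\) be the largest projection constant of an \(n\)-dimensional real Banach space. Basso showed that for every \(\varepsilon>0\) some \(\ell_1^d\) has an \(n\)-dimensional subspace \(E\) whose orthogonal projection \(P\) satisfies \(\Pi_n-\varepsilon\leq\norm{P}\leq\Pi(E,\ell_1^d)+\varepsilon\). We prove that every \(d\geq\max\{40n,\,9n^{3/2}/\varepsilon\}\) has this property, and that the order \(n^{3/2}/\varepsilon\) is best possible as a bound in \(n\) and \(\varepsilon\). We also show that \(\Pi(E,\ell_1^d)=\Pi_n\) can be achieved exactly, at the cost of a factor \(\exp((2+o(1))\sqrt{n\log n})\) in \(d\). For this we prove that \(\Pi_n\) is attained by a subspace of \(\ell_\infty^N\) with \(N\leq\exp((2+o(1))\sqrt{n\log n})\). The best previous bound, due to Kumar, Mohar, Mojallal and Pragada, was \(2^n\binom{n+1}{2}\).
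\end{abstract}

\section{Introduction}

\subsection{Overview}
For a finite-dimensional subspace \(E\) of a real Banach space \(F\), we write \(\Pi(E,F)\) for the least norm of a linear projection of \(F\) onto \(E\). The supremum of \(\Pi(E,F)\) over all overspaces \(F\) is the \textit{absolute projection constant} \(\Pi(E)\). We are concerned with the extremal quantities
\[
\Pi_n:=\max_{\dim E=n}\Pi(E),\qquad
\Pi(n,d):=\max\bigl\{\Pi(E): E\subset\ell_\infty^d,\ \dim E=n\bigr\}.
\]
The sequence \(\Pi(n,d)\) is non-decreasing in \(d\) and tends to \(\Pi_n\). By a theorem of Kadec and Snobar \cite{KS}, \(\Pi_n\leq\sqrt n\). Apart from \(\Pi_1=1\), the known values are \(\Pi_2\), due to Chalmers and Lewicki \cite{CL}, and \(\Pi_3,\Pi_7,\Pi_{23}\), due to Der\k{e}gowska and Lewandowska \cite{DL}.

In each of these dimensions an extremal space comes from a system of equiangular lines, and the \textit{orthogonal projection} onto it, taken with respect to the standard inner product of \(\R^d\), has minimal norm. Basso \cite[Question 1.1]{Ba20} asked whether for every \(n\) there is an \(n\)-dimensional \(E\subset\ell_1^d\) whose orthogonal projection \(P\) satisfies \(\norm P=\Pi(E,\ell_1^d)=\Pi_n\). His main result \cite[Theorem 1.2]{Ba20} is an approximate answer: for every \(\varepsilon>0\) there are \(d\) and an \(n\)-dimensional \(E\subset\ell_1^d\) with
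\begin{equation}\label{eq:Basso}
\Pi_n-\varepsilon\leq\norm P\leq\Pi(E,\ell_1^d)+\varepsilon .
\end{equation}
The proof applies Dirichlet's theorem to the weights of a polyhedral maximizer of \(\Pi(\cdot)\). The resulting \(d\) depends on the number of these weights and on the smallest of them, so no explicit bound is obtained.

The existence of a polyhedral maximizer is itself a delicate point. It was asserted in \cite{Ba19} and posed as a question in the corrigendum \cite{Ba24}. Kumar, Mohar, Mojallal and Pragada \cite{KMMP} have recently settled it by proving
\begin{equation}\label{eq:KMMP}
\Pi(n,d)=\Pi_n\qquad\text{for all } d\geq 2^n\tbinom{n+1}{2}.
\end{equation}

\subsection{Main results}
Our first result gives \eqref{eq:Basso} with explicit errors, in every overspace of dimension at least \(40n\). Its proof uses neither a polyhedral maximizer nor Diophantine approximation.

\begin{theorem}\label{thm:main}
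Let \(n\geq1\) and \(d\geq40n\) be integers, and let \(F\) be \(\ell_1^d\) or \(\ell_\infty^d\). There is an \(n\)-dimensional subspace \(E\subset F\) whose orthogonal projection \(P=(p_{ij})\) satisfies
\[
\Pi_n-\frac nd\,(\Pi_n-1)\leq\Pi(E,F)\leq\norm P\leq\Pi(E,F)+\frac{9n^{3/2}}{d}.
\]
Moreover, every row sum \(\sum_j\abs{p_{ij}}\) differs from \(\Pi_n\) by at most \(10n^{3/2}/d\).
\end{theorem}

Let \(d(n,\varepsilon)\) denote the least \(d\) for which \eqref{eq:Basso} holds for some \(n\)-dimensional \(E\subset\ell_1^d\). Theorem \ref{thm:main} gives the correct order of this quantity in the following sense.

\begin{corollary}\label{cor:optimal}
For all \(n\geq1\) and \(\varepsilon>0\) we have
\(d(n,\varepsilon)\leq\lceil\max\{40n,\,9n^{3/2}/\varepsilon\}\rceil\).
If \(n\geq64\) is a power of \(4\) and \(2/\sqrt n\leq\varepsilon\leq\sqrt n/5\), then
\[
\frac{n^{3/2}}{8\varepsilon}\leq d(n,\varepsilon)\leq\frac{10\,n^{3/2}}{\varepsilon}.
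\]
\end{corollary}

In a larger overspace, the error in the projection constant can be removed altogether. Let \(\kappa=\kappa_n\) be the least positive integer with \(\kappa^\kappa/\kappa!\geq\binom{n+1}{2}\), and put
\begin{equation}\label{eq:Nn}
N_n:=\Bigl\lfloor\exp\sqrt{2\kappa(n+\kappa)}\Bigr\rfloor .
\end{equation}
Stirling's formula gives \(\kappa_n=(2+o(1))\log n\), and hence
\[
N_n=\exp\bigl((2+o(1))\sqrt{n\log n}\bigr).
\]

\begin{theorem}\label{thm:exact}
For every \(n\geq1\) there is an \(n\)-dimensional Banach space \(X\) with the following property. For each \(d\geq14nN_n\), the space \(\ell_1^d\) contains an isometric copy \(E\) of \(X\) whose orthogonal projection \(P\) satisfies
\[
\Pi_n=\Pi(E,\ell_1^d)\leq\norm P\leq\Pi_n+\frac{30\,n^{3/2}N_n}{d}.
\]
\end{theorem}

Subspaces of \(\ell_1^d\) with \(\Pi(E,\ell_1^d)=\Pi_n\) appear in \cite[Proposition 2.2]{Ba20}, but without control of \(d\) or of the orthogonal projection. The size of \(d\) in Theorem \ref{thm:exact} comes from the next result, which replaces the exponential bound in \eqref{eq:KMMP} by a subexponential one.

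\begin{theorem}\label{thm:stable}
For every \(n\geq1\) and every \(d\geq N_n\) we have \(\Pi(n,d)=\Pi_n\).
\end{theorem}

The proof keeps the key step of \cite{KMMP}: a smallest maximizer contains at most \(\binom{n+1}{2}\) vectors with pairwise non-negative inner products. In \cite{KMMP} this is applied to each of the \(2^n\) orthants. We combine it instead with a Ramsey-type bound for vectors in \(\R^n\), Lemma \ref{lem:acute}.

Two problems remain open. We do not decide Basso's question, since in both theorems the orthogonal projection is only almost minimal. Nor do we decide whether \(N_n\) can be replaced by \(O(n^2)\), as asked in \cite{KMMP}.

\subsection{A formula for \(\Pi_n\)}
Let \(\mathcal P_{n,d}\) be the set of orthogonal projection matrices of order \(d\) and rank \(n\). We define
\[
\sigma_n(d):=\max_{P\in\mathcal P_{n,d}}\sum_{i,j=1}^d\abs{p_{ij}}\quad(d\geq n),
\qquad
\tau_n(d):=\frac{\sigma_n(d)-n}{d-n}\quad(d>n).
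\]
The number \(\sigma_n(d)/d\) is known as the \textit{quasimaximal relative projection constant}, cf.\ \cite{FS}. Its supremum over \(d\) equals \(\Pi_n\), see \cite{Ba19,DL}. Theorem \ref{thm:main} rests on the fact that the same numbers also approximate \(\Pi_n\) from above.

\begin{theorem}\label{thm:formula}
For every \(n\geq1\), the sequence \((\tau_n(d))_{d>n}\) is non-increasing and tends to \(\Pi_n\). In particular,
\[
\frac{\sigma_n(d)}{d}\leq\Pi_n\leq\frac{\sigma_n(d)-n}{d-n}\qquad\text{for all }d>n .
\]
\end{theorem}

\subsection{A comment on notation}
We follow the notation of \cite{Ba20}; most authors write \(\lambda\) in place of \(\Pi\). The set of symmetric \(d\times d\) matrices with entries \(\pm1\) and unit diagonal is denoted by \(\mathcal S_d\). For a symmetric matrix \(M\), we write \(\lambda_1(M)\geq\lambda_2(M)\geq\dots\) for its eigenvalues and \(\pi_n(M)\) for the sum of the first \(n\) of them. The matrix \(\abs P\) has entries \(\abs{p_{ij}}\). The Euclidean norm of a vector, and the corresponding operator norm, are denoted by \(\norm\cdot_2\). By convention, \(\pi_0\), \(\sigma_0\) and \(\Pi_0\) are zero.

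\section{Relative projection constants}

\subsection{Known formulas}
Fan's maximum principle \cite{Fan} states that every symmetric \(d\times d\) matrix \(M\) satisfies
\begin{equation}\label{eq:Fan}
\pi_n(M)=\max\{\Tr(MP):P\in\mathcal P_{n,d}\}.
\end{equation}
Optimizing over the signs, we obtain \(\sigma_n(d)=\max\{\pi_n(S):S\in\mathcal S_d\}\). Chalmers and Lewicki \cite{CL}, see also \cite[Theorem 1]{FS}, proved that
\begin{equation}\label{eq:CL}
\Pi(n,d)=\max_{S,\,D}\ \pi_n\bigl(\sqrt D\,S\sqrt D\bigr)=\max_{P,\,v}\ v^t\abs Pv .
\end{equation}
Here \(S\in\mathcal S_d\), the matrix \(D\) is non-negative and diagonal with trace one, \(P\in\mathcal P_{n,d}\), and \(v\in\R^d\) is a unit vector.

\subsection{Equal weights}
The following lemma is known, cf.\ \cite{Ba19,DL}. We include the short proof.

\begin{lemma}\label{lem:limsup}
We have \(\sigma_n(d)\leq d\,\Pi_n\) for all \(d\geq n\), and \(\limsup_{d\to\infty}\sigma_n(d)/d=\Pi_n\).
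\end{lemma}

\begin{proof}
The inequality follows from \eqref{eq:CL} with a constant vector \(v\). Now let \(Q\in\mathcal P_{n,N}\) and \(v_i=\sqrt{k_i/d}\), where \(k_1,\dots,k_N\) are positive integers with sum \(d\). Replace each entry \(q_{ij}\) by a \(k_i\times k_j\) block with constant value \(q_{ij}/\sqrt{k_ik_j}\). The resulting matrix lies in \(\mathcal P_{n,d}\), and so \(\sigma_n(d)\geq d\,v^t\abs Qv\). The same holds for every multiple of \(d\). Since such vectors \(v\) are dense among the non-negative unit vectors, \eqref{eq:CL} shows that the limit superior is at least \(\Pi(n,N)\) for every \(N\).
\end{proof}

\section{Auxiliary results from matrix analysis}

\subsection{Optimal pairs}
Choose \(S\in\mathcal S_d\) with \(\pi_n(S)=\sigma_n(d)\). Let \(U\) be a \(d\times n\) matrix with orthonormal columns such that
\[
SU=UA,\qquad A:=\diag(\lambda_1(S),\dots,\lambda_n(S)),
\]
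and put \(P:=UU^t\). We call \((S,P)\) an \textit{optimal pair} for \((n,d)\). Since
\[
\sigma_n(d)=\Tr(SP)\leq\sum_{i,j}\abs{p_{ij}}\leq\sigma_n(d),
\]
we have \(s_{ij}p_{ij}=\abs{p_{ij}}\) for all \(i,j\). Let \(u_1,\dots,u_d\in\R^n\) be the rows of \(U\). The diagonal entries and the absolute row sums of \(P\) are
\begin{equation}\label{eq:rows}
p_i:=p_{ii}=\norm{u_i}_2^2,\qquad
r_i:=\sum_{j=1}^d\abs{p_{ij}}=(SP)_{ii}=\ip{Au_i}{u_i}.
\end{equation}
Note that \(\sum_ip_i=n\) and \(\sum_ir_i=\sigma_n(d)\).

\subsection{Deleting and doubling a row}
The next lemma compares \(\sigma_n(d)\) with its two neighbours.

\begin{lemma}\label{lem:rankone}
Let \((S,P)\) be an optimal pair for \((n,d)\) and let \(1\leq i\leq d\). Then
\begin{align}
(1+p_i)\bigl(\sigma_n(d+1)-\sigma_n(d)\bigr)&\geq r_i+p_i,\label{eq:double}\\
(1-p_i)\bigl(\sigma_n(d)-\sigma_n(d-1)\bigr)&\leq r_i-p_i\qquad\text{if }d>n.\label{eq:delete}
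\end{align}
\end{lemma}

\begin{proof}
Write \(u,p,r\) for \(u_i,p_i,r_i\). If \(p=1\), then the \(i\)-th row of \(P\) has no other non-zero entry, so \(r=1\) and \eqref{eq:delete} is trivial. It is therefore enough to consider \(\delta\in\{1,-1\}\) with \(1+\delta p>0\).

For \(\delta=1\) we repeat the index \(i\), and for \(\delta=-1\) we delete it. This turns \(S\) into a matrix \(S'\in\mathcal S_{d+\delta}\), and \(U\) into a \((d+\delta)\times n\) matrix \(Y\). From \(\sum_js_{ij}u_j=Au\) and \(s_{ii}=1\) we get
\[
Y^tY=I+\delta uu^t,\qquad H:=Y^tS'Y=A+\delta(Auu^t+uu^tA)+uu^t .
\]
In particular, \((Y^tY)^{-1}=I-\delta uu^t/(1+\delta p)\). The matrix \(Y(Y^tY)^{-1}Y^t\) belongs to \(\mathcal P_{n,d+\delta}\), so \eqref{eq:Fan} yields
\begin{align*}
\sigma_n(d+\delta)&\geq\Tr\bigl((Y^tY)^{-1}H\bigr)\\
&=\sigma_n(d)+2\delta r+p-\frac{\delta\,(r+2\delta rp+p^2)}{1+\delta p}
=\sigma_n(d)+\frac{\delta r+p}{1+\delta p}.
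\end{align*}
The two values of \(\delta\) give the two inequalities.
\end{proof}

\subsection{Vectors with non-negative inner products}
We use two classical inequalities. The theorem of Motzkin and Straus \cite{MS} says that if a finite simple graph has no clique with more than \(m\) vertices, then all non-negative vertex weights \(\omega_a\) satisfy
\begin{equation}\label{eq:MS}
\Bigl(\sum_a\omega_a\Bigr)^2\leq m\sum_{a\not\sim b}\omega_a\omega_b .
\end{equation}
The sum on the right runs over ordered non-adjacent pairs and includes the pairs with \(a=b\). Sidelnikov's inequality \cite{Sid} says that unit vectors \(v_1,\dots,v_N\in\R^n\) satisfy
\begin{equation}\label{eq:Sid}
\frac1{N^2}\sum_{i,j=1}^N\ip{v_i}{v_j}^{2k}\geq\frac{1\cdot3\cdots(2k-1)}{n(n+2)\cdots(n+2k-2)}\qquad(k\geq1).
\end{equation}
We apply \eqref{eq:MS} to random weights that favour a common direction. This is a form of dependent random choice. Lovett \cite{Lo} used an amplification in the same spirit to find large monochromatic rectangles in matrices of low rank.

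\begin{lemma}\label{lem:acute}
Let \(x_1,\dots,x_N\in\R^n\) be non-zero vectors, where \(N>N_n\). Then there are a set \(J\subset\{1,\dots,N\}\) with \(\abs J>\binom{n+1}{2}\) and signs \(\eta_i\in\{1,-1\}\) such that \(\ip{\eta_ix_i}{\eta_jx_j}\geq0\) for all \(i,j\in J\).
\end{lemma}

\begin{proof}
Put \(m:=\binom{n+1}{2}\) and \(\beta:=\sqrt{2\kappa(n+\kappa)}\), with \(\kappa\) as in \eqref{eq:Nn}. Let \(v_i:=x_i/\norm{x_i}_2\). We form a graph on the \(2N\) pairs \(a=(i,\eta)\), \(\eta=\pm1\). Write \(v_a:=\eta v_i\), and join distinct vertices \(a,b\) if \(\ip{v_a}{v_b}\geq0\). A clique cannot contain both \((i,1)\) and \((i,-1)\). So it suffices to find a clique with more than \(m\) vertices. Suppose that there is none.

Let \(g\) be a standard Gaussian vector in \(\R^n\), and set
\[
\omega_a:=\exp\bigl(\sqrt\beta\,\ip g{v_a}-\beta/2\bigr),
\qquad\text{so that}\qquad
\E\,\omega_a\omega_b=e^{\beta\ip{v_a}{v_b}} .
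\]
At most \(2N^2\) ordered pairs \((a,b)\) have a negative inner product, and each of them has \(\E\,\omega_a\omega_b\leq1\). Taking expectations in \eqref{eq:MS}, we find
\[
4\sum_{i,j=1}^N\cosh\bigl(\beta\ip{v_i}{v_j}\bigr)\leq m\,(2Ne^\beta+2N^2).
\]
On the left we keep only the Taylor term of degree \(2\kappa\). By \eqref{eq:Sid} and the inequality of arithmetic and geometric means,
\[
\frac1{N^2}\sum_{i,j=1}^N\cosh\bigl(\beta\ip{v_i}{v_j}\bigr)
\geq\frac{\beta^{2\kappa}}{2^\kappa\kappa!\,(n+\kappa)^\kappa}
=\frac{\kappa^\kappa}{\kappa!}\geq m .
\]
Hence \(4N^2\leq2Ne^\beta+2N^2\), that is, \(N\leq e^\beta\). This contradicts \(N>N_n\).
\end{proof}

\section{A formula for \(\Pi_n\)}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let \(d>n\). Summing \eqref{eq:delete} over \(i\) and dividing by \(d-n\) gives
\begin{equation}\label{eq:increment}
\sigma_n(d)-\sigma_n(d-1)\leq\tau_n(d).
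\end{equation}
It follows that \(\sigma_n(d-1)-n\geq(d-1-n)\,\tau_n(d)\). Thus \(\tau_n(d-1)\geq\tau_n(d)\) whenever \(d\geq n+2\), and the non-negative sequence \(\tau_n(d)\) converges. Because
\begin{equation}\label{eq:sigmatau}
\frac{\sigma_n(d)}d=\tau_n(d)-\frac nd\bigl(\tau_n(d)-1\bigr),
\end{equation}
the sequence \(\sigma_n(d)/d\) has the same limit. By Lemma \ref{lem:limsup}, this limit is \(\Pi_n\) and \(\sigma_n(d)/d\leq\Pi_n\).
\end{proof}

Next we estimate the gain from raising the rank by one. This will keep the matrix \(A\) of an optimal pair well away from being singular.

\begin{proposition}\label{prop:gap}
If \(n\geq1\) and \(d\geq40n\), then
\[
\sigma_n(d)-\sigma_{n-1}(d)\geq\frac{d}{6\sqrt n}.
\]
Consequently, \(\Pi_n-\Pi_{n-1}\geq1/(6\sqrt n)\).
\end{proposition}

\begin{proof}
Since \(\sigma_1(d)=d\), we may assume that \(n\geq2\). Put
\[
m:=\Bigl\lfloor\frac d{5n}\Bigr\rfloor,\qquad d':=d-m,\qquad q:=d'-(n-1),\qquad\tau:=\tau_{n-1}(d').
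\]
Then \(m\geq8\) and \(q\geq d-\frac d{10}-\frac d{40}=\frac78d\geq35n\). Therefore
\[
\tau\leq\frac{d'\,\Pi_{n-1}}{q}\leq\frac{36}{35}\sqrt n .
\]

Let \((S,P)\) be an optimal pair for \((n-1,d')\), and let \(\mathbf 1\in\R^m\) be the all-ones vector. For \(f\in\{1,-1\}^{d'}\) we define
\[
S_f:=\begin{pmatrix}S&f\mathbf 1^t\\ \mathbf 1f^t&\mathbf 1\mathbf 1^t\end{pmatrix}\in\mathcal S_d,
\qquad g:=(I-P)f,\qquad
z:=\begin{pmatrix}g\\ \sqrt{q/m}\;\mathbf 1\end{pmatrix}.
\]
The vector \(z\) is non-zero and orthogonal to the range of \(P\oplus0\). Hence \((P\oplus0)+zz^t/\norm z_2^2\) lies in \(\mathcal P_{n,d}\), and \eqref{eq:Fan} gives
\begin{equation}\label{eq:border}
\bigl(\sigma_n(d)-\sigma_{n-1}(d')\bigr)\norm z_2^2\geq\ip{S_fz}z
=\ip{Sg}g+2\sqrt{qm}\,\norm g_2^2+qm .
\end{equation}
Now choose \(f\) uniformly at random. Then \(\E\norm g_2^2=q\), \(\E\norm z_2^2=2q\), and
\[
\E\ip{Sg}g=\Tr S-\Tr(SP)=d'-\sigma_{n-1}(d')=q(1-\tau).
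\]
Averaging \eqref{eq:border} yields \(\sigma_n(d)-\sigma_{n-1}(d')\geq\sqrt{qm}-\tau/2\).

On the other hand, \eqref{eq:increment} and the monotonicity of \(\tau_{n-1}\) show that \(\sigma_{n-1}(d)-\sigma_{n-1}(d')\leq m\tau\). Using \(q\geq\frac{35}8nm\), \(m+\frac12\leq\frac{17}{16}m\) and \(m\geq\frac89\cdot\frac d{5n}\), we conclude that
\begin{align*}
\sigma_n(d)-\sigma_{n-1}(d)&\geq\sqrt{qm}-\bigl(m+\tfrac12\bigr)\tau
\geq\Bigl(\sqrt{\tfrac{35}8}-\tfrac{17}{16}\cdot\tfrac{36}{35}\Bigr)m\sqrt n\\
&\geq0.99\,m\sqrt n\geq\frac d{6\sqrt n}.
\end{align*}
The last assertion follows by dividing by \(d\) and letting \(d\to\infty\).
\end{proof}

\section{Subspaces of \(\ell_1^d\) with almost minimal orthogonal projections}

We show that the range of any optimal pair has the properties required in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \((S,P)\) be an optimal pair for \((n,d)\), and let \(E\) be the range of \(P\). Abbreviate \(\sigma:=\sigma_n(d)\) and \(\tau:=\tau_n(d)\), and note that
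\[
1\leq\Pi_n\leq\tau\leq\frac{d\,\Pi_n}{d-n}\leq\frac{40}{39}\sqrt n .
\]

We begin with the projection constant. Let \(Q\) be any projection of \(F\) onto \(E\). Since \(S(E)\subset E\), we have \(\Tr(SQ)=\Tr(S|_E)=\sigma\). For both choices of \(F\), we also have \(\Tr(SQ)\leq\sum_{i,j}\abs{q_{ij}}\leq d\norm Q\). Together with Theorem \ref{thm:formula} this gives
\begin{equation}\label{eq:lowerPi}
\Pi(E,F)\geq\frac\sigma d\geq\Pi_n-\frac nd(\Pi_n-1).
\end{equation}

Since \(P\) is symmetric, \(\norm P=\max_ir_i\) for both choices of \(F\). By \eqref{eq:increment} and Theorem \ref{thm:formula}, \(\sigma_n(d+1)-\sigma_n(d)\leq\tau_n(d+1)\leq\tau\). Thus \eqref{eq:double} implies
\begin{equation}\label{eq:upperrow}
r_i\leq\tau+p_i(\tau-1).
\end{equation}
It remains to bound \(p_i\). By Proposition \ref{prop:gap},
\[
\lambda_n(S)=\pi_n(S)-\pi_{n-1}(S)\geq\sigma_n(d)-\sigma_{n-1}(d)\geq\frac d{6\sqrt n}.
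\]
From \eqref{eq:rows} and \eqref{eq:upperrow} we get \(\lambda_n(S)\,p_i\leq r_i\leq\tau(1+p_i)\). As \(\tau\leq d/(39\sqrt n)\), it follows that
\begin{equation}\label{eq:leverage}
p_i\leq\frac{\tau}{\lambda_n(S)-\tau}\leq\frac{\frac{40}{39}\sqrt n}{\bigl(\frac16-\frac1{39}\bigr)d/\sqrt n}=\frac{80}{11}\cdot\frac nd .
\end{equation}
Combining \eqref{eq:sigmatau}, \eqref{eq:upperrow} and \eqref{eq:leverage}, we obtain
\[
r_i-\frac\sigma d\leq\Bigl(p_i+\frac nd\Bigr)(\tau-1)\leq\frac{91}{11}\cdot\frac{40}{39}\cdot\frac{n^{3/2}}d\leq\frac{9n^{3/2}}d .
\]
In view of \eqref{eq:lowerPi}, this proves \(\norm P\leq\Pi(E,F)+9n^{3/2}/d\). Since \(\sigma/d\leq\Pi_n\), it also proves \(r_i\leq\Pi_n+9n^{3/2}/d\).

For the lower bound on the row sums, we sum \eqref{eq:double} over the rows of an optimal pair for \((n,d-1)\). With Theorem \ref{thm:formula} this gives
\[
\sigma_n(d)-\sigma_n(d-1)\geq\frac{\sigma_n(d-1)+n}{d-1+n}\geq\frac{d-1-n}{d-1+n}\,\Pi_n\geq\Bigl(1-\frac{2n}d\Bigr)\Pi_n .
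\]
Now \eqref{eq:delete} and \eqref{eq:leverage} yield
\[
r_i\geq\Bigl(1-\frac{8n}d\Bigr)\Bigl(1-\frac{2n}d\Bigr)\Pi_n\geq\Pi_n-\frac{10n^{3/2}}d,
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
The upper bounds follow from Theorem \ref{thm:main} and \(\Pi_n\leq\sqrt n\). For the lower bound we use a theorem of K\"onig, Lewis and Lin \cite{KLL}: every \(n\)-dimensional subspace \(E\) of a \(d\)-dimensional Banach space \(F\) satisfies
\[
\Pi(E,F)\leq\frac nd+\frac{\sqrt{n(d-1)(d-n)}}{d}.
\]
The right-hand side is at most \(n/d+\sqrt n-n^{3/2}/(2d)\).

If \(n\) is a power of \(4\), then \(\R^n\) has \(b:=n/2+1\) orthonormal bases such that vectors from different bases have inner product \(\pm1/\sqrt n\), see \cite{CCKS}. The Gram matrix of their union, divided by \(b\), lies in \(\mathcal P_{n,nb}\). Each of its absolute row sums equals \((1+(b-1)\sqrt n)/b\). Hence \(\Pi_n\geq\sqrt n-2/\sqrt n\) by Lemma \ref{lem:limsup}. For \(n\geq64\) and \(d\leq n^2/16\) we deduce that
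\[
\Pi_n-\Pi(E,F)\geq\frac{n^{3/2}}d\Bigl(\frac12-\frac1{\sqrt n}-\frac{2d}{n^2}\Bigr)\geq\frac{n^{3/2}}{4d}.
\]
Suppose that \eqref{eq:Basso} holds. Then \(\Pi_n-\Pi(E,\ell_1^d)\leq2\varepsilon\), so either \(d\geq n^{3/2}/(8\varepsilon)\) or \(d>n^2/16\). For \(\varepsilon\geq2/\sqrt n\), the second alternative implies the first.
\end{proof}

\section{Subspaces of \(\ell_1^d\) with maximal projection constant}

\subsection{Polyhedral maximizers}
A \textit{weighted frame} of size \(N\) consists of vectors \(x_1,\dots,x_N\in\R^n\) and weights \(w_1,\dots,w_N>0\) such that
\[
\sum_iw_i=1,\qquad\sum_iw_i\,x_ix_i^t=I .
\]
For such a frame, the matrix \(P:=(\sqrt{w_iw_j}\,\ip{x_i}{x_j})\) belongs to \(\mathcal P_{n,N}\). Taking \(v:=(\sqrt{w_i})\) in \eqref{eq:CL}, we get
\begin{equation}\label{eq:energy}
\sum_{i,j}w_iw_j\abs{\ip{x_i}{x_j}}=v^t\abs Pv\leq\Pi(n,N).
\end{equation}
The identities in the next proposition, and the change of weights in its proof, are those of \cite[Section 2]{KMMP} in a different normalization. The new point is the bound on \(N\).

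\begin{proposition}\label{prop:frame}
Suppose that \(\Lambda:=\Pi(n,d)>\Pi_{n-1}\), and let \(N\geq n\) be the least integer with \(\Pi(n,N)=\Lambda\). Then \(N\leq N_n\). Moreover, there are a weighted frame \((w_i,x_i)\) of size \(N\), a matrix \(S\in\mathcal S_N\) and a diagonal \(n\times n\) matrix \(A\) such that \(\Tr A=\Lambda\), \(\lambda_n(A)\geq\Lambda-\Pi_{n-1}\), and for all \(i\),
\begin{equation}\label{eq:stationary}
\sum_jw_js_{ij}x_j=Ax_i,\qquad
\sum_jw_j\abs{\ip{x_i}{x_j}}=\ip{Ax_i}{x_i}=\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:CL} there are \(S\in\mathcal S_N\) and \(D=\diag(w_1,\dots,w_N)\) such that \(M:=\sqrt D\,S\sqrt D\) satisfies \(\pi_n(M)=\Lambda\). Then
\[
\lambda_n(M)=\Lambda-\pi_{n-1}(M)\geq\Lambda-\Pi_{n-1}>0 .
\]
If some \(w_i\) were zero, we could delete the \(i\)-th row and column of \(M\) without changing its positive eigenvalues. This would contradict the minimality of \(N\), so all \(w_i\) are positive.

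Put \(A:=\diag(\lambda_1(M),\dots,\lambda_n(M))\), and choose \(U\) with orthonormal columns such that \(MU=UA\). Write the \(i\)-th row of \(U\) as \(\sqrt{w_i}\,x_i\). Then \((w_i,x_i)\) is a weighted frame, and \(MU=UA\) is the first identity in \eqref{eq:stationary}. Furthermore,
\[
\Lambda=\Tr(U^tMU)=\sum_{i,j}w_iw_js_{ij}\ip{x_i}{x_j}.
\]
Comparing with \eqref{eq:energy}, we see that \(s_{ij}\ip{x_i}{x_j}=\abs{\ip{x_i}{x_j}}\) and that equality holds in \eqref{eq:energy}. By \eqref{eq:CL}, the vector \(v\) maximizes the quadratic form of \(\abs P\) on the unit sphere, so \(\abs Pv=\Lambda v\). This gives the remaining identities in \eqref{eq:stationary}. In particular, all \(x_i\) are non-zero.

Suppose now that \(N>N_n\), and take \(J\) and \(\eta_i\) from Lemma \ref{lem:acute}. The space of symmetric \(n\times n\) matrices has dimension less than \(\abs J\). So there is a non-zero \(c\in\R^N\), supported on \(J\), with \(\sum_ic_ix_ix_i^t=0\). Multiplying by \(A\) and taking the trace, we get \(\sum_ic_i=0\) from \eqref{eq:stationary}. Thus \(c\) has a negative entry, and after scaling \(c\) we may assume that \(w':=w+c\) is non-negative and has a zero entry. The pairs \((w_i',x_i)\) with \(w_i'>0\) form a weighted frame of size less than \(N\). By \eqref{eq:stationary} and the choice of \(J\),
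\[
\sum_{i,j}w_i'w_j'\abs{\ip{x_i}{x_j}}
=\Lambda+2\Lambda\sum_ic_i+\Bigl\lVert\sum_{i\in J}c_i\eta_ix_i\Bigr\rVert_2^2\geq\Lambda .
\]
Because of \eqref{eq:energy}, this contradicts the minimality of \(N\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Proposition \ref{prop:gap}, \(\Pi_n>\Pi_{n-1}\). Hence \(\Pi(n,d)>\Pi_{n-1}\) for all large \(d\). For these \(d\), Proposition \ref{prop:frame} gives \(\Pi(n,d)\leq\Pi(n,N_n)\). Letting \(d\to\infty\), we obtain \(\Pi(n,N_n)=\Pi_n\), and the theorem follows by monotonicity.
\end{proof}

\subsection{Rounding the weights}
To prove Theorem \ref{thm:exact}, we spread each vector of an extremal frame over several coordinates. All multiplicities are rounded upwards, and for this reason no lower bound on the weights is needed.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:stable}, we may apply Proposition \ref{prop:frame} with \(\Lambda=\Pi_n\). Let \(N\leq N_n\), \((w_i,x_i)\), \(S\) and \(A\) be as in that proposition. Proposition \ref{prop:gap} gives \(\lambda_n(A)\geq1/(6\sqrt n)\), so by \eqref{eq:stationary},
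\begin{equation}\label{eq:length}
\norm{x_i}_2^2\leq\Pi_n/\lambda_n(A)\leq6n .
\end{equation}
Let \(X\) be \(\R^n\) with the norm \(\norm x_X:=\sum_iw_i\abs{\ip x{x_i}}\). The Cauchy--Schwarz inequality and \eqref{eq:stationary} show that
\begin{equation}\label{eq:normX}
\norm x_X\leq\norm x_2,\qquad\ip x{Ax_i}\leq\norm x_X,\qquad\norm{x_i}_X=\Pi_n .
\end{equation}

Fix \(d\geq14nN_n\). Put \(L:=d-N\) and \(k_i:=\lceil Lw_i\rceil\). Since \(\sum_ik_i\leq d\), there are disjoint sets \(B_i\subset\{1,\dots,d\}\) with \(\abs{B_i}=k_i\). The map
\[
T\colon X\to\ell_1^d,\qquad Tx:=\sum_{i=1}^N\sum_{\alpha\in B_i}\frac{w_i}{k_i}\ip x{x_i}\,e_\alpha ,
\]
is an isometric embedding. We set \(E:=T(X)\).

Every projection onto \(E\) has the form \(Q=TR\) with \(RT=I\). By \eqref{eq:normX} and \(\norm{Re_\alpha}_X=\norm{Qe_\alpha}_1\leq\norm Q\),
\[
\Pi_n=\Tr(ART)=\sum_i\sum_{\alpha\in B_i}\frac{w_i}{k_i}\ip{Re_\alpha}{Ax_i}\leq\norm Q .
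\]
Hence \(\Pi_n\leq\Pi(E,\ell_1^d)\leq\Pi(E)\leq\Pi_n\).

It remains to estimate the orthogonal projection \(P=T(T^tT)^{-1}T^t\). Put \(\theta_i:=Lw_i/k_i\in(0,1]\) and
\[
G:=L\,T^tT=\sum_iw_i\theta_i\,x_ix_i^t .
\]
Then \(Pe_\alpha=\theta_i\,TG^{-1}x_i\) for \(\alpha\in B_i\), and \(Pe_\alpha=0\) for all other \(\alpha\). We have
\[
0\leq w_i(1-\theta_i)=\frac{w_i}{k_i}\,(k_i-Lw_i)\leq\frac1L ,
\]
so \eqref{eq:length} gives \(\norm{I-G}_2\leq6nN/L\). Since \(L-6nN\geq d/2\), the Neumann series yields
\[
\norm{G^{-1}-I}_2\leq\frac{6nN}{L-6nN}\leq\frac{12nN}d .
\]
Finally, by \eqref{eq:length} and \eqref{eq:normX},
\[
\norm P\leq\max_i\norm{G^{-1}x_i}_X\leq\Pi_n+\frac{12nN}d\sqrt{6n}\leq\Pi_n+\frac{30\,n^{3/2}N_n}d,
\]
as claimed.
\end{proof}

\end{document}
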